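# Symmetric bundles as normal bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertram and Didry showed that symmetric bundles over a simply connected symmetric space are equivalent to modules over its Lie triple system. We give a short proof. The bundle belonging to a module is obtained as a normal bundle, so that its product is a tangent map and is automatically linear on fibers. Their theorem also gives a third description, by modules with involution. We show by examples that this part needs two corrections, and we prove it in corrected form.

**AMS subject classification:** 17A40, 17B10, 53C35

**Keywords:** symmetric space, symmetric bundle, Lie triple system, normal bundle

## Introduction

A split extension $p:L\to G$ of Lie groups always yields a linear representation of $G$, even if its kernel is far from being a vector space: $G$ acts on the Lie algebra of the kernel. The corresponding vector bundle over $G$ is the subgroup $(\ker Tp)|_G$ of the tangent group $TL$. The purpose of this note is to show that the same remark, applied to symmetric spaces, proves the main theorem of W. Bertram and M. Didry [BD09, Theorem 3.4]: *over a simply connected symmetric space $M$ with Lie triple system $\mathfrak m$, symmetric bundles and $\mathfrak m$-modules form equivalent categories.*

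The difficulty is to produce, from a module $V$, a vector bundle whose product is linear on fibers. In [BD09], $V$ is enlarged to a Lie algebra module $W=W^+\oplus V$, which is integrated to a representation of a group $G$ with $M=G/H$. The space $(G\ltimes W)/(H\ltimes W^+)$ is then identified with an associated bundle, and linearity is checked by two calculations with cosets. N. Takahashi [Ta21] gave another proof, valid for regular $s$-manifolds. He integrates $\mathfrak m\oplus V$ to a space $N$ over $M$, determines the fibers, deduces that $N\times_MN$ is simply connected, and integrates addition and scalar multiplication in order to turn $N$ into a vector bundle.

We start from the same $N$, but *we do not need to know that it is a vector bundle*. It contains $M$ as a retract, and the normal bundle

$$F=(\ker Tp)|_M\subset TN \qquad (p:N\to M \text{ the retraction})$$

already solves the problem (Theorem 3.1). Its linear structure, its product and their compatibility are all inherited from $TN$. The only integration result used is the classical correspondence between symmetric spaces and Lie triple systems (O. Loos [Lo69]), which says nothing about vector bundles. It is used for homomorphisms in [BD09], and its $s$-manifold version is used for both objects and homomorphisms in [Ta21].

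The bundle $(\ker Tp)|_M$ is the "vertical bundle" of J. Grabowski and M. Rotkiewicz [GR09], who use it to characterize vector bundles by their dilations. H. Bursztyn, A. Cabrera and M. del Hoyo [BCH16] applied that characterization to integrate vector bundles over Lie algebroids. From these works we borrow the construction and the idea of detecting linear maps by dilations; none of their theorems is needed.

The theorem of [BD09] also asserts that $W\mapsto W^-$ is a one-to-one correspondence between modules with involution over the standard imbedding of $\mathfrak m$ and $\mathfrak m$-modules. *As printed, this assertion is false*: the map is not injective, and in general not surjective (Section 4.5). It becomes true for *reduced* modules over the *universal* imbedding, and we prove it in this form (Theorem 4.4). This part is purely algebraic and plays no role in Theorem 3.1. Its ideas are not new: see [Ha61], [HP02], and especially the effective minimal representations of [Ta24].

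## 1. Symmetric spaces and symmetric bundles

**1.1. Conventions.** Manifolds and vector spaces are real and finite-dimensional, and maps between manifolds are smooth. "Simply connected" includes "connected".

**1.2. Symmetric spaces.** A *symmetric space* is a manifold $M$ with a product $\mu(x,y)=\sigma_x(y)$ such that

$$\sigma_x(x)=x,\qquad \sigma_x^2=\mathrm{id},\qquad \sigma_x\mu(y,z)=\mu(\sigma_xy,\sigma_xz),\qquad T_x\sigma_x=-\mathrm{id}.$$

*Homomorphisms* are maps preserving the products. A submanifold stable under $\mu$ inherits all four axioms and is called a *subspace*. The last axiom and the derivative of the first give

$$T\mu(u,w)=2u-w\qquad (u,w\in T_xM). \tag{1.1}$$

**1.3. Symmetric bundles.** A *symmetric bundle* over $M$ is a vector bundle $\pi:F\to M$ with a symmetric space structure on $F$ whose product maps $F_x\oplus F_y$ linearly to $F_{\mu(x,y)}$, for all $x,y\in M$. *Homomorphisms* of symmetric bundles over $M$ are vector bundle maps over $\mathrm{id}_M$ preserving the products. It follows at once that $\pi$, the zero section and the dilations $h_t:v\mapsto tv$ $(t\in\mathbb R)$ are homomorphisms of symmetric spaces.

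**1.4. Example: the tangent bundle.** If $(N,\mu)$ is a symmetric space, then $(TN,T\mu)$ is a symmetric bundle over $N$. Indeed, $T\mu$ is linear on fibers, and the first three axioms follow by applying the functor $T$ to those of $N$. For $u\in T_xN$, the linear involution $T_u\sigma_u$ is $-\mathrm{id}$ on the tangent space of the fiber, by (1.1), and induces $-\mathrm{id}$ on the quotient $T_xN$. Its only eigenvalue is therefore $-1$, so it equals $-\mathrm{id}$.

## 2. Lie triple systems and their modules

**2.1. Lie triple systems.** A *Lie triple system* (Lts) is a vector space $\mathfrak m$ with a trilinear bracket $[X,Y,Z]=R(X,Y)Z$ which is skew in $X,Y$, has vanishing cyclic sum, and admits every $R(X,Y)$ as a derivation.

**2.2. The theorem of Loos.** For a symmetric space $N$ with base point $o$, put $q(x,y)=\sigma_x\sigma_o(y)$. Each $X\in T_oN$ defines a vector field

$$\widetilde X(y)=\tfrac12\,\partial_1q(o,y)X,$$

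and $\widetilde X(o)=X$ by (1.1). Set $[X,Y,Z]=[[\widetilde X,\widetilde Y],\widetilde Z](o)$. This makes $T_oN$ an Lts, and tangent maps of base point preserving homomorphisms are Lts homomorphisms [Lo69, Chapter II]. On simply connected spaces this functor is an equivalence [Lo69, Theorem II.4.12], that is:

**(L1)** Every Lts is the Lts of a pointed simply connected symmetric space.

**(L2)** Every homomorphism between the Lts of two such spaces is the tangent map of exactly one base point preserving homomorphism.

**2.3. Modules.** An *$\mathfrak m$-module* is a vector space $V$ together with an Lts structure on $\mathfrak m\oplus V$ extending that of $\mathfrak m$, subject to two conditions. Brackets with one argument in $V$ and two in $\mathfrak m$ lie in $V$, and brackets with at least two arguments in $V$ vanish. A linear map $\varphi:V\to V'$ is a *homomorphism* if $\mathrm{id}\oplus\varphi$ is an Lts homomorphism.

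**2.4. The module of a symmetric bundle.** Let $F$ be a symmetric bundle over $(M,o)$, with base point $0_o$, and let $\mathfrak m=T_oM$. The zero section and the fiber give a decomposition

$$T_{0_o}F=\mathfrak m\oplus F_o,$$

in which $\mathfrak m$ is a subsystem. The tangent map $\mathrm{id}\oplus2\,\mathrm{id}$ of $h_2$ is an Lts automorphism. Hence it multiplies a bracket with $k$ arguments in $F_o$ and $3-k$ in $\mathfrak m$ by $2^k$. Such a bracket must lie in $F_o$ if $k=1$ and vanish if $k\ge2$. So $F_o$ is an $\mathfrak m$-module.

A homomorphism $\Phi$ of symmetric bundles has tangent map $\mathrm{id}\oplus\Phi_o$ at $0_o$, where $\Phi_o$ is its restriction to $F_o$. Thus $F\mapsto F_o$ is a functor.

For the tangent bundle the result is well known (cf. [Be08]); we include the calculation.

**Lemma 2.5.** *If $N$ has Lts $\mathfrak n$, then $TN$ has Lts $\mathfrak n\oplus\varepsilon\mathfrak n$, the scalar extension with $\varepsilon^2=0$. Here $\mathfrak n$ is tangent to the zero section and $\varepsilon\mathfrak n$ to the fiber.*

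**Proof.** A vector field $\xi$ on $N$ has two lifts to $TN$, given in charts by

$$\xi^c(y,w)=(\xi(y),d\xi(y)w),\qquad \xi^v(y,w)=(0,\xi(y)).$$

These formulas give $[\xi^c,\eta^c]=[\xi,\eta]^c$, $[\xi^c,\eta^v]=[\xi,\eta]^v$ and $[\xi^v,\eta^v]=0$, which are the rules of scalar extension if $\xi^c,\xi^v$ are read as $\xi,\varepsilon\xi$. For $TN$, the role of $q$ is played by

$$Tq\big((x,u),(y,w)\big)=\big(q(x,y),\ \partial_1q(x,y)u+\partial_2q(x,y)w\big).$$

Differentiating with respect to $(x,u)$ at $(o,0)$, we find that the vector field attached to $X+\varepsilon Y$ is $\widetilde X^c+\widetilde Y^v$. Now take triple brackets and evaluate at $0_o$. ∎

## 3. Reconstruction by normal bundles

**Theorem 3.1.** *Let $M$ be a simply connected symmetric space with base point $o$ and Lts $\mathfrak m$. Then $F\mapsto F_o$ is an equivalence from the category of symmetric bundles over $M$ to the category of $\mathfrak m$-modules.*

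**Proof.** (a) *Every module $V$ comes from a bundle.* By (L1), there is a pointed simply connected symmetric space $(N,\mu)$ with Lts $\mathfrak n=\mathfrak m\oplus V$. By (L2), the inclusion $\mathfrak m\to\mathfrak n$ and the projection $\mathfrak n\to\mathfrak m$ integrate to homomorphisms $i:M\to N$ and $p:N\to M$ with $p\circ i=\mathrm{id}$. So $i$ embeds $M$ as a subspace of $N$, and $T_xp$ is surjective for $x\in M$. Therefore the spaces

$$F_x:=\ker T_xp\qquad(x\in M)$$

form a vector subbundle $F$ of $TN|_M$, with $F_o=V$.

For $u\in F_x$ and $w\in F_y$, the vector $T\mu(u,w)$ is based at $\mu(x,y)\in M$. Since $p$ is a homomorphism,

$$Tp\big(T\mu(u,w)\big)=T\mu\big(Tp(u),Tp(w)\big)=0 .$$

Hence $F$ is a subspace of $TN$. Its product $T\mu$ is linear on fibers, so $F$ is a symmetric bundle over $M$.

By Lemma 2.5, the Lts of $F$ is the subsystem $\mathfrak m\oplus\varepsilon V$ of $\mathfrak n\oplus\varepsilon\mathfrak n$. A bracket of $\varepsilon v$ with two elements of $\mathfrak m$ is $\varepsilon$ times the corresponding bracket of $v$. Thus $F_o=V$ as an $\mathfrak m$-module.

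(b) *Every module homomorphism $\varphi:F_o\to F'_o$ comes from exactly one bundle homomorphism.* The total spaces $F$ and $F'$ are homotopy equivalent to $M$, hence simply connected. By (L2), there is exactly one base point preserving homomorphism of symmetric spaces $\Phi:F\to F'$ with tangent map $\mathrm{id}\oplus\varphi$. It remains to see that $\Phi$ is a vector bundle map. Uniqueness in (L2) gives

$$\pi'\circ\Phi=\pi,\qquad \Phi\circ h_t=h_t\circ\Phi\quad(t\in\mathbb R),$$

because in each equation the two sides are homomorphisms with the same tangent map at $0_o$. So $\Phi$ restricts to smooth maps $\Phi_x:F_x\to F'_x$ with $\Phi_x(tv)=t\,\Phi_x(v)$. Differentiating at $t=0$ yields $\Phi_x(v)=d\Phi_x(0)v$. Hence each $\Phi_x$ is linear, and $\Phi_o=\varphi$. ∎

## 4. Modules with involution

**4.1. The two imbeddings.** We recall two constructions of N. Jacobson ([Jac51]; see also [Sm09, Section 2]). The *standard imbedding* of an Lts $\mathfrak m$ is the Lie algebra $\mathfrak g=\mathfrak h\oplus\mathfrak m$, where $\mathfrak h\subset\mathfrak{gl}(\mathfrak m)$ is the subalgebra spanned by the $R(X,Y)$, and

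$$[X,Y]=R(X,Y),\qquad [D,X]=DX\qquad(X,Y\in\mathfrak m,\ D\in\mathfrak h).$$

The *universal imbedding* $\widehat{\mathfrak g}=[\mathfrak m,\mathfrak m]\oplus\mathfrak m$ is the Lie algebra generated by the vector space $\mathfrak m$ with relations $[[X,Y],Z]=[X,Y,Z]$. Both algebras carry an involution $\sigma$ with $(-1)$-eigenspace $\mathfrak m$. The kernel of the natural surjection $\widehat{\mathfrak g}\to\mathfrak g$ is the central ideal

$$\mathfrak z=\{z\in[\mathfrak m,\mathfrak m]\mid [z,\mathfrak m]=0\}.$$

**4.2. Reduced modules.** A *module with involution* over $\widehat{\mathfrak g}$ or $\mathfrak g$ is a module $W=W^+\oplus W^-$ with $\mathfrak mW^\pm\subset W^\mp$. Homomorphisms are required to preserve the decomposition. The subspace $\mathfrak m\oplus W^-$ of the semidirect product $\widehat{\mathfrak g}\ltimes W$ is closed under triple Lie brackets. This makes $W^-$ an $\mathfrak m$-module, with

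$$[v,X,Y]=YXv\qquad(X,Y\in\mathfrak m,\ v\in W^-). \tag{4.1}$$

Call $W$ *reduced* if $W^+=\mathfrak mW^-$ and no nonzero vector of $W^+$ is annihilated by $\mathfrak m$. Any $W$ can be made reduced without changing $W^-$: replace $W^+$ by $\mathfrak mW^-$, and divide by the vectors of $\mathfrak mW^-$ annihilated by $\mathfrak m$.

**Lemma 4.3.** *The functor $W\mapsto W^-$ is an equivalence from reduced $\widehat{\mathfrak g}$-modules with involution to $\mathfrak m$-modules.*

**Proof.** Given $V$, consider, as in [BD09], the subspace $W=[\mathfrak m,V]\oplus V$ of the standard imbedding of $\mathfrak m\oplus V$. The operators $\mathrm{ad}\,X$, $X\in\mathfrak m$, map each summand into the other and satisfy the relations of $\widehat{\mathfrak g}$. So $W$ is a $\widehat{\mathfrak g}$-module with involution, and $W^-=V$ as an $\mathfrak m$-module. An element $D$ of $W^+=[\mathfrak m,V]$ is an endomorphism of $\mathfrak m\oplus V$ vanishing on $V$. If $[\mathfrak m,D]=0$, it also vanishes on $\mathfrak m$, so $D=0$. Hence $W$ is reduced.

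Now let $W,U$ be reduced, and let $\varphi:W^-\to U^-$ be a homomorphism of $\mathfrak m$-modules. An extension of $\varphi$ to $W$ must send $\sum X_jv_j\in W^+$ to $\sum X_j\varphi(v_j)$. By (4.1),

$$Y\sum X_j\varphi(v_j)=\varphi\Big(Y\sum X_jv_j\Big)\qquad(Y\in\mathfrak m).$$

As $U$ is reduced, this shows that $\sum X_jv_j=0$ implies $\sum X_j\varphi(v_j)=0$, so the extension is well defined. It commutes with the action of $\mathfrak m$ on $W^-$ by definition, and on $W^+$ by the displayed identity. ∎

Theorem 3.1 and Lemma 4.3 together give the threefold correspondence.

**Theorem 4.4.** *Let $M$ be a simply connected symmetric space with base point $o$ and Lts $\mathfrak m$. By means of the functors $F\mapsto F_o$ and $W\mapsto W^-$, the following categories are equivalent:*

1. *symmetric bundles over $M$;*
2. *reduced $\widehat{\mathfrak g}$-modules with involution;*
3. *$\mathfrak m$-modules.*

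**4.5. Examples: both corrections are necessary.** In [BD09], item (2) consists of all $\mathfrak g$-modules with involution.

(a) *"Reduced" cannot be omitted.* For every $\mathfrak m$, adding a trivial module to $W^+$ changes $W$ but not $W^-$. If $M$ is a point, (1) and (3) are the category of vector spaces, whereas arbitrary modules with involution are pairs of vector spaces.

(b) *$\widehat{\mathfrak g}$ cannot be replaced by $\mathfrak g$.* Let $M=\mathbb R^2$ with $\mu(x,y)=2x-y$, and let $X,Y$ be a basis of $\mathfrak m$. Then $\mathfrak g=\mathfrak m$ is abelian, so every $\mathfrak g$-module with involution satisfies $[X,Y,v]=XYv-YXv=0$ for $v\in W^-$. On the other hand, let $X,Y$ act on $W=\mathbb R^3$ by the matrix units $E_{12},E_{23}$, and put $W^+=\mathbb Re_2$, $W^-=\mathbb Re_1\oplus\mathbb Re_3$. The commutator $E_{13}$ commutes with both matrices, so $W$ is a $\widehat{\mathfrak g}$-module with involution. Here

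$$[X,Y,e_3]=e_1\neq0 .$$

The corresponding symmetric bundle of rank two over the plane therefore comes from no $\mathfrak g$-module.

**4.6. Final comments.** One can say exactly which bundles the standard imbedding accounts for. A reduced module $W$ is generated by $W^-$, and $\mathfrak z$ is central, so $\mathfrak z$ annihilates $W$ if and only if it annihilates $W^-$. Hence reduced $\mathfrak g$-modules correspond precisely to the $\mathfrak m$-modules $V$ with the property

$$\sum R(X_j,Y_j)=0 \text{ on }\mathfrak m\quad\Longrightarrow\quad\sum\,[X_j,Y_j,v]=0\ \text{ for all } v\in V$$

(compare the tight representations of [Ta24]). For semisimple $\mathfrak g$ this is no restriction. In that case $\widehat{\mathfrak g}$ is reductive, so its center meets its derived algebra in $0$. Thus $\mathfrak z=0$, and Theorem 4.4 holds with $\mathfrak g$ itself.

Finally, the spaces $F$ and $N$ in part (a) of the proof of Theorem 3.1 are simply connected and have isomorphic Lts. By (L2) they are isomorphic over $M$. The vector bundle structure on $N$, which has to be constructed in [Ta21], is thus obtained here as a consequence.
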